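\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharp Weak Mixing Criteria for Nonabelian Extensions of Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{defn}{Definition}

\begin{document}

\maketitle
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\begin{abstract}
\noindent
Scheglov proved that a typical simple $G$-extension of a typical non-rotation interval exchange is weakly mixing, for $G$ a compact connected Lie group. We remove each of the two genericity assumptions in turn. For \emph{every} simple cocycle in any compact metrizable group, the extension of a typical non-rotation interval exchange is weakly mixing unless there is an evident algebraic obstruction. The analogous statement holds for arbitrary measure-preserving fibre maps. Over \emph{every} ergodic (weakly mixing) interval exchange, a typical simple extension by a compact connected Lie group is ergodic (weakly mixing). We answer four of Scheglov's five problems, one of them by a counterexample.
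\end{abstract}

\section{Introduction}
\subsection{\textit{The results and aim of the paper}}

The aim of this paper is to decide which simple extensions of interval exchange transformations (IETs) are ergodic or weakly mixing, when either the cocycle or the IET is prescribed.

Let $T=(\lambda,\pi)$ exchange subintervals $I_1,\dots,I_n$ of an interval $I$, where $n\geq2$ and $\pi$ is irreducible. Let $G$ be a compact group. A tuple $g=(g_1,\dots,g_n)\in G^n$ defines the \emph{simple function} $\phi$, equal to $g_k$ on $I_k$, and the \emph{simple $G$-extension}
\[
T_\phi:I\times G\to I\times G,\qquad T_\phi(x,y)=(Tx,\phi(x)y).
\]
We call $\pi$ a \emph{rotation} if $\pi(k+1)\equiv\pi(k)+1 \pmod n$ for $1\le k<n$. In that case $T$ is a circle rotation, so it has no weakly mixing extensions.

The main theorem of Scheglov \cite{Sch} concerns a compact connected Lie group $G$ and almost every pair $(\lambda,g)$. It gives weak mixing of $T_\phi$ if $\pi$ is not a rotation, and ergodicity if it is. Its proof uses the invariance of Haar measure on $G^n$ under renormalization, and does not apply to any given $g$. Our first result covers every $g$.

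\begin{Theorem}[Every cocycle]\label{A}
Let $G$ be a compact metrizable group, let $\pi$ be irreducible and let $g\in G^n$. For almost every $\lambda$ the following holds.

$1)$ $T_\phi$ is ergodic if and only if $g_1,\dots,g_n$ generate a dense subgroup of $G$.

$2)$ If $\pi$ is not a rotation, then $T_\phi$ is weakly mixing if and only if $g_1,\dots,g_n$ generate a dense subgroup and no nontrivial continuous homomorphism $\gamma:G\to U(1)$ satisfies $\gamma(g_1)=\dots=\gamma(g_n)$.
\end{Theorem}

For a connected semisimple group such as $SU(2)$, density is thus the only condition. Our second result covers every ergodic $T$. It solves Problems 1 and 2 of \cite{Sch}, and includes the case of all irrational rotations conjectured there.

\begin{Theorem}[Every base]\label{B}
Let $G$ be a compact connected Lie group and let $T$ be any IET which is ergodic for Lebesgue measure. Then $T_\phi$ is ergodic for almost every $g\in G^n$. If $T$ is weakly mixing, then so is $T_\phi$ for almost every $g$.
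\end{Theorem}

One cannot prescribe both $T$ and $g$. Write $Tx=x+\delta_k$ on $I_k$, and take $G=U(1)$ and $g_k=e^{it\delta_k}$. For all but countably many $t$ this tuple satisfies both algebraic conditions of Theorem \ref{A}, yet the function $e^{-itx}y$ is $T_\phi$-invariant. So every $\lambda$ is exceptional for some $g$.

Theorem \ref{A} comes from a statement which involves no compactness.

\begin{Theorem}[Cohomological equation]\label{C}
Let $\pi$ be irreducible and let $U_1,\dots,U_n$ be unitary operators on a separable Hilbert space $H$. Consider measurable solutions $F:I\to H$ of
\begin{equation}\label{coh}
F(Tx)=\alpha\,U_kF(x)\quad\text{for a.e. }x\in I_k,\quad 1\le k\le n,
\end{equation}
where $|\alpha|=1$. For almost every $\lambda$:

$1)$ every solution with $\alpha=1$ is constant;

$2)$ if $\pi$ is not a rotation, then every solution is constant, for all $\alpha$ simultaneously.
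\end{Theorem}

Functions are identified throughout if they agree almost everywhere. Since $H$ may be infinite-dimensional, the fibre of the extension can be any standard probability space.

\begin{Theorem}[Arbitrary fibres]\label{D}
Let $\pi$ be irreducible and let $S_1,\dots,S_n$ be automorphisms of a standard probability space $Y$. Put $\widehat T(x,y)=(Tx,S_ky)$ for $x\in I_k$. For almost every $\lambda$:

$1)$ $\widehat T$ is ergodic if and only if the group generated by the $S_k$ acts ergodically;

$2)$ if $\pi$ is not a rotation, the eigenfunctions of $\widehat T$ with eigenvalue $\alpha$ are exactly the nonzero $f\in L^2(Y)$ with $f\circ S_k=\alpha f$ for all $k$.
\end{Theorem}

For example, let $Y=SL(d,\mathbb R)/SL(d,\mathbb Z)$, $d\ge2$, and let the $S_k$ be elements of $SL(d,\mathbb R)$ which generate an unbounded subgroup, as almost all tuples do. Matrix coefficients of mean-zero functions on $Y$ vanish at infinity \cite{HM}, so the $S_k$ have no nonconstant common eigenfunction. Hence $\widehat T$ is ergodic for almost every $\lambda$, and weakly mixing if $\pi$ is not a rotation. This answers the question on $SL(d,\mathbb R)$ in Problem 3 of \cite{Sch}.

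The other two theorems in the introduction of \cite{Sch} also have sharp forms. Recall that $T_\phi$ and $T_\psi$ are \emph{measurably cohomologous} if $f(Tx)\phi(x)=\psi(x)f(x)$ a.e. for some measurable $G$-valued function $f$.

\begin{Theorem}[Equidistribution and cohomological rigidity]\label{E}
Let $G$ be a compact metrizable group and let $\pi$ be irreducible. Let $g,g'\in G^n$ define simple functions $\phi,\psi$. For almost every $\lambda$:

$1)$ if $g_1,\dots,g_n$ generate a dense subgroup, then for \emph{every} $x\in I$ the products $\phi(T^{m-1}x)\cdots\phi(x)$, $m\geq1$, equidistribute to Haar measure;

$2)$ $T_\phi$ and $T_\psi$ are measurably cohomologous if and only if there is $a\in G$ with $g'_k=ag_ka^{-1}$ for all $k$.
\end{Theorem}

Problem 5 of \cite{Sch} asks whether two typical simple extensions are non-cohomologous over an arbitrary ergodic base. The answer is no.

\begin{Theorem}[Counterexample for general bases]\label{F}
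There are an ergodic automorphism of a nonatomic probability space $X$, a partition $X=X_1\sqcup X_2$, and a nonempty open set $O\subset SO(3)^2$ such that the simple extensions defined by the tuples $g\in O$ are all measurably cohomologous to each other. None of them is ergodic.
\end{Theorem}

\subsection{\textit{Overview of the previous results}}

Masur \cite{Ma82} and Veech \cite{Ve82} proved unique ergodicity of typical IETs. Kerckhoff, Masur and Smillie \cite{KMS} proved it in almost every direction on every translation surface. Applied to finite covers, their theorem gives Theorem \ref{A}(1) for finite $G$; see also Veech \cite{Ve75} for rotations.

Typical weak mixing was proved by Veech \cite{Ve84} for certain permutations and by Avila and Forni \cite{AF} for all non-rotations. Their work concerns equation \eqref{coh} with $\dim H=1$, and Forni \cite{Fo19} gave effective results for flows. Arana-Herrera, Chaika and Forni \cite{ACF} showed that a translation surface is weakly mixing in almost every direction exactly when it has no nonconstant affine map to the circle. This is the case of the trivial line bundle in our Theorem \ref{wave}. We do not use \cite{AF} or \cite{ACF}, so we also obtain short proofs of these two weak mixing theorems.

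When $S_1=\dots=S_n$, Theorem \ref{D}(1) follows from Chaika's disjointness theorem \cite{Ch}. For general $S_k$ it says that a typical IET can replace the Bernoulli shift in Kakutani's random ergodic theorem \cite{Ka}.

For connected nonabelian $G$, the strongest earlier result known to us is \cite{Sch}. The associated dynamics on character varieties is studied in \cite{FG,FGLM}. Baron and Shuvaeva \cite{BS} prove a result in the spirit of Theorem \ref{B} for cyclic branched covers, with the branch points as the random parameter.

Our proof of Theorem \ref{C} treats all directions on a translation surface together. We expand a family of solutions in a Fourier series in the angle, and compare the energies of the modes. This device goes back to Guillemin and Kazhdan \cite{GK}. The identity for the Cauchy--Riemann operators on which it rests was exploited on translation surfaces by Forni \cite{Fo97}, and angular modes on flat cone surfaces appear in Forni and Moll \cite{FM}. Ergodicity and weak mixing of triangular billiards with an irrational angle were recently announced in \cite{O1,O2}. We do not rely on these preprints. Smoothing away from the cone points and then comparing angular energies is equally natural in their setting, and we claim no priority for that general scheme. The only result from Teichm\"uller dynamics used for Theorems \ref{A}--\ref{D} is Masur's quadratic upper bound for saddle connections \cite{Ma90}.

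The proof of Theorem \ref{B} keeps Scheglov's key observation that Rauzy moves preserve Haar measure. We combine it with two-sided Rauzy induction (see \cite{DP}), directed at a Lebesgue point of a solution.

\subsection{\textit{Checklist of notations}}

$\lambda\in\mathbb R^n_+$, the length vector; $I=[0,|\lambda|)$, where $|\lambda|=\sum\lambda_k$

$\beta_k=\sum_{i\le k}\lambda_i$ and $\beta'_k=\sum_{\pi(i)\le k}\lambda_i$, the cut points of $T$ and $T^{-1}$

$I_k=[\beta_{k-1},\beta_k)$, the exchanged intervals

$\delta_k=\beta'_{\pi(k)}-\beta_k=\beta'_{\pi(k)-1}-\beta_{k-1}$, the translation of $I_k$

$\nu$, normalized Haar measure on $G$ or on a power of $G$

$M$, a translation surface; $\Sigma$, its singular set; $M^*=M\setminus\Sigma$

$\rho$, the distance to $\Sigma$; $M_r=\{\rho>r\}$; $A_r=\{2r<\rho<3r\}$

$e_\theta=(\cos\theta,\sin\theta)$; $X_\theta=\cos\theta\,\partial_x+\sin\theta\,\partial_y$

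$d\theta$, the uniform probability measure on directions

``Almost every $\lambda$'' refers to Lebesgue measure on $\mathbb R^n_+$. By scaling, this is equivalent to using the simplex $|\lambda|=1$. Irreducibility means $\pi\{1,\dots,k\}\ne\{1,\dots,k\}$ for $1\le k<n$. It implies $\delta_1>0>\delta_n$.

\section{Eigensections of flat bundles over translation surfaces}

\subsection{\textit{Flat bundles and plane waves}}

Let $M$ be a closed connected translation surface, and let $\Sigma$ be a nonempty finite set containing its cone points. A \emph{flat unitary bundle} $E$ over $M^*$ is a bundle whose fibre is a separable Hilbert space $H$ and whose transition maps are locally constant and unitary. It may have holonomy around the points of $\Sigma$. Locally a section is an $H$-valued function on the plane, so its derivatives $\partial_x,\partial_y$ and its pointwise norm are well defined.

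\begin{defn}
An \textbf{eigensection} in direction $\theta$, with eigenvalue $\omega\in\mathbb R$, is a bounded measurable section $F$ such that $X_\theta F=i\omega F$ on $M^*$ in the sense of distributions.
\end{defn}

\begin{defn}
A \textbf{plane wave} of frequency $\xi\in\mathbb R^2$ is a section with $\nabla F=i\xi F$, that is, one locally of the form $e^{i\xi\cdot p}v$ with $v\in H$. It is \textbf{parallel} if $\xi=0$.
\end{defn}

We will show that in almost every direction all eigensections are plane waves. In this section $r>0$ is so small that the $10r$-neighbourhoods of the points of $\Sigma$ are disjoint Euclidean cones. Constants $C$ depend only on $M$, $\Sigma$ and a fixed mollifier. In particular $|A_r|\le Cr^2$.

\subsection{\textit{Good directions}}

A \emph{saddle connection} is a straight segment with endpoints in $\Sigma$ and interior in $M^*$. It determines a vector $w\in\mathbb R^2$.

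\begin{Theorem}[Masur \cite{Ma90}]\label{masur}
For all $L>0$ there are at most $CL^2$ saddle connections of length at most $L$.
\end{Theorem}

Points of $\Sigma$ of angle $2\pi$ are allowed here. Indeed, we can make $\#\Sigma$ even by adding a point which lies on no saddle connection, and then pass to a double cover branched over $\Sigma$.

\begin{defn}
A direction $\theta$ is \textbf{$(\epsilon,r)$-good} if no saddle connection satisfies both $|w|\le2\epsilon/r$ and $|w\wedge e_\theta|\le6r$.
\end{defn}

\begin{Lemma}\label{good}
The directions which are not $(\epsilon,r)$-good have measure at most $C\epsilon$.
\end{Lemma}

\begin{proof}
A saddle connection $w$ excludes a set of measure at most $6r/|w|$. Theorem \ref{masur} and a dyadic decomposition give $\sum_{|w|\le L}|w|^{-1}\le CL$. Take $L=2\epsilon/r$.
\end{proof}

\begin{Lemma}\label{tube}
Let $6r^2\le\epsilon$ and let $\theta$ be $(\epsilon,r)$-good. Let $f\geq0$ be a continuous function on $M_r$ which is constant on every segment of direction $\theta$ contained in $M_r$. Then
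\[
\frac1{r^2}\int_{A_r}f\le\frac6\epsilon\int_{M_r}f .
\]
\end{Lemma}

\begin{proof}
Put $L=\epsilon/r$. Write $A_r=A^+\cup A^-$, where $A^\pm$ is the set on which $\pm e_\theta$ has nonnegative outward radial component. Let $p\in A^+$. Along the trajectory $p+te_\theta$ the function $\rho$ increases until it equals $3r$, at a time $t_0\in(0,3r)$. At that time the radial component of $e_\theta$ is strictly positive.

We claim that $\rho>3r$ for $t_0<t\le L$. Otherwise let $t_1\in(t_0,L]$ be the first time at which $\rho=3r$ again. Let $N\subset\mathbb R^2$ be the open $3r$-neighbourhood of the segment $[t_0,t_1]e_\theta$. Since $\rho\geq3r$ along the corresponding piece of trajectory, $N$ maps into $M^*$ by a local translation, which extends continuously to $\overline N$.

There are points $P_0,P_1\in\overline N$ mapping into $\Sigma$ with $|P_j-t_je_\theta|=3r$. The point $P_0$ lies on the open rear semicircle of $\partial N$. Hence $|P_0-t_1e_\theta|>3r$, and so $P_1\ne P_0$. The set $\overline N$ is convex and meets its tangent line at $P_0$ only in $P_0$, so the open chord $P_0P_1$ lies in $N$. Its image is a saddle connection with $|w|\le L+6r\le2L$ and $|w\wedge e_\theta|\le6r$. This contradiction proves the claim.

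Thus the trajectories starting in $A^+$ stay in $M_r$ for $0\le t\le L$. Suppose that $p+te_\theta=p'+t'e_\theta$, where $p,p'\in A^+$ and $0\le t'\le t\le L$. Then $p'=p+(t-t')e_\theta$, and the claim gives $t-t'<3r$. So each point of $M_r$ belongs to $A^++te_\theta$ for a set of times $t\in[0,L]$ of measure at most $3r$. The flow preserves area, and therefore
\[
L\int_{A^+}f=\int_0^L\Big(\int_{A^++te_\theta}f\Big)dt\le3r\int_{M_r}f .
\]
The backward flow gives the same bound for $A^-$.
\end{proof}

\subsection{\textit{Smoothing}}

Fix a smooth function $\eta\geq0$ of integral $1$, compactly supported in the open unit disc. Let $F$ be an eigensection in direction $\theta$ with $|F|\le1$. For $p\in M_r$ put
\[
F^r(p)=\int F(p+rv)\eta(v)\,dv,\qquad \sigma_r(p)=r|\nabla F^r(p)|,
\]
where $F(p+rv)$ is transported to the fibre over $p$ along the straight segment.

\begin{Lemma}\label{smooth}
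$1)$ The section $F^r$ is smooth on $M_r$, and $X_\theta F^r=i\omega F^r$, $|F^r|\le1$, $\sigma_r\le C$.

$2)$ The functions $|F^r|$ and $\sigma_r$ are constant on segments of direction $\theta$ in $M_r$.

$3)$ As $r\to0$, we have $F^r\to F$ and $\sigma_r\to0$ almost everywhere.
\end{Lemma}

\begin{proof}
Locally $F^r$ is an ordinary convolution, which commutes with $X_\theta$. Also
\[
r\nabla F^r(p)=-\int\big(F(p+rv)-F(p)\big)\nabla\eta(v)\,dv .
\]
This gives 1), and it gives 3) at every Lebesgue point of $F$. Both $F^r$ and its derivatives satisfy $X_\theta v=i\omega v$ with real $\omega$, which gives 2).
\end{proof}

\subsection{\textit{An energy inequality}}

Let $E\boxtimes\overline E$ be the flat unitary bundle over $M^*\times M^*$ whose fibre at $(p,q)$ is the Hilbert tensor product $E_p\otimes\overline{E_q}$. In coordinates $p=(x,y)$, $q=(x',y')$ put
\[
D_1=\partial_x+\partial_{x'},\qquad D_2=\partial_y+\partial_{y'},\qquad |Dv|^2=|D_1v|^2+|D_2v|^2 .
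\]

\begin{Lemma}\label{energy}
Let $Z\subset M^*\times M^*$ be open. Let $u(\cdot,\theta)$ be smooth sections of $E\boxtimes\overline E$ over $Z$, depending measurably on $\theta$, with derivatives of each order bounded uniformly in $\theta$. Suppose that $(\cos\theta\,D_1+\sin\theta\,D_2)u=0$, and put $u_0=\int u\,d\theta$. Then for every nonnegative $\chi\in C_c^\infty(Z)$,
\begin{equation}\label{en}
\int_Z\chi\,|Du_0|^2\le2\int_Z|D\chi|\Big(\int|u|^2d\theta\Big)^{1/2}\Big(\int|Du|^2d\theta\Big)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $D^\pm=\frac12(D_1\pm iD_2)$, and take inner products linear in the first variable. Every smooth section $v$ satisfies $|Dv|^2=2|D^+v|^2+2|D^-v|^2$. Since $D_1$ and $D_2$ commute, it also satisfies
\[
|D^+v|^2-|D^-v|^2=\operatorname{Im}\langle D_1v,D_2v\rangle=\frac1{2i}\big(D_1\langle v,D_2v\rangle-D_2\langle v,D_1v\rangle\big).
\]
Let $u_k=\int e^{-ik\theta}u\,d\theta$, and put $a_k=\int\chi|D^-u_k|^2$ and $b_k=\int\chi|D^+u_k|^2$. Integration by parts gives
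\begin{equation}\label{ab}
|b_k-a_k|\le\frac12\int|D\chi|\,|u_k|\,|Du_k| .
\end{equation}
The equation for $u$ reads $e^{i\theta}D^-u+e^{-i\theta}D^+u=0$. Hence $D^-u_k=-D^+u_{k+2}$, and $a_k=b_{k+2}$. By Parseval's identity $b_k\to0$. Telescoping, we get
\[
b_0=\sum_{j\geq0}(b_{2j}-a_{2j}),\qquad a_0=b_2=\sum_{j\geq1}(b_{2j}-a_{2j}).
\]
Therefore $\int\chi|Du_0|^2=2(a_0+b_0)\le4\sum_k|b_k-a_k|$. Insert \eqref{ab}, and apply the Cauchy--Schwarz inequality in $k$ and Parseval's identity at each point of $Z$.
\end{proof}

\begin{Lemma}\label{tensor}
Let $F$ be a bounded measurable section with $D(F\otimes\overline F)=0$ on $M^*\times M^*$ in the sense of distributions. Then $F$ is a plane wave.
\end{Lemma}

\begin{proof}
Write $(\cdot,\cdot)$ for the inner product of $L^2(M,E)$, and let $\partial$ be $\partial_x$ or $\partial_y$. For all smooth sections $v,w$ with compact support in $M^*$, the hypothesis gives
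\[
(F,\partial v)\overline{(F,w)}+(F,v)\overline{(F,\partial w)}=0 .
\]
If $F\neq0$, choose $w$ with $(F,w)=1$. Then $\partial F=cF$, where $c=\overline{(F,\partial w)}$. Taking $v=w$ shows that $c+\overline c=0$.
\end{proof}

\subsection{\textit{Eigensections in a typical direction}}

\begin{Theorem}\label{wave}
Let $E$ be any flat unitary bundle over $M^*$. For almost every $\theta$, every eigensection in direction $\theta$ is a plane wave, and every eigensection with eigenvalue $0$ is parallel.
\end{Theorem}

\begin{proof}
Let $B$ be the set of directions having an eigensection which is not a plane wave. By Lemma \ref{select} in the Appendix, $B$ is measurable, and we can choose such eigensections $F_\theta$, with $|F_\theta|\le1$, measurably in $\theta\in B$. Their eigenvalues may depend on $\theta$. Fix a measurable set $B'\subset B$ and, until further notice, put $F_\theta=0$ for $\theta\notin B'$.

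Let $\sigma_{r,\theta}=r|\nabla F^r_\theta|$ and $s_r=(\int\sigma_{r,\theta}^2\,d\theta)^{1/2}$. Lemma \ref{smooth} and dominated convergence give $\int_{M_r}s_r^2\to0$. Now fix $\epsilon>0$. Apply Lemma \ref{tube} to $\sigma_{r,\theta}^2$ in the $(\epsilon,r)$-good directions. In the other directions use $\sigma_{r,\theta}\le C$ and Lemma \ref{good}. For small $r$ this gives
\[
\frac1{r^2}\int_{A_r}s_r^2\le\frac6\epsilon\int_{M_r}s_r^2+C\epsilon .
\]
Let $r\to0$ and then $\epsilon\to0$. By the Cauchy--Schwarz inequality and $|A_r|\le Cr^2$, we conclude that
\begin{equation}\label{small}
\int_{M_r}s_r\to0,\qquad\frac1{r^2}\int_{A_r}s_r\to0 .
\end{equation}

On $Z=M_r\times M_r$ consider
\[
u^r(p,q,\theta)=F^r_\theta(p)\otimes\overline{F^r_\theta(q)} .
\]
The eigenvalue cancels between the two factors, so $u^r$ satisfies the hypotheses of Lemma \ref{energy}. Moreover $|u^r|\le1$ and $r|Du^r|\le\sigma_{r,\theta}(p)+\sigma_{r,\theta}(q)$.

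Choose a smooth function $\chi_r:M^*\to[0,1]$ which is $0$ where $\rho\le2r$, is $1$ where $\rho\geq3r$, and satisfies $|\nabla\chi_r|\le2/r$. Put $\chi(p,q)=\chi_r(p)\chi_r(q)$. Then $|D\chi|\le\frac2r(1_{A_r}(p)+1_{A_r}(q))$. By \eqref{en} and \eqref{small},
\[
\int\chi|Du^r_0|^2\le\frac C{r^2}\Big(|M|\int_{A_r}s_r+|A_r|\int_{M_r}s_r\Big)\longrightarrow0 .
\]
On each compact subset of $M^*\times M^*$ we have $\chi=1$ for small $r$, and $u_0^r$ converges in $L^2$ to $\int_{B'}F_\theta\otimes\overline{F_\theta}\,d\theta$. Hence this integral lies in the closed subspace
\[
\mathcal N=\{v\in L^2(M\times M,E\boxtimes\overline E): Dv=0\text{ on }M^*\times M^*\}.
\]

This holds for every measurable $B'\subset B$, and the ambient Hilbert space is separable. So the original family satisfies $F_\theta\otimes\overline{F_\theta}\in\mathcal N$ for almost every $\theta\in B$. By Lemma \ref{tensor} and the choice of $F_\theta$, the set $B$ is null.

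For the last assertion, let $F,F'$ be plane waves of frequencies $\xi\ne\xi'$. The bounded function $f=\langle F,F'\rangle$ satisfies
\[
i(\xi-\xi')\int\chi_rf=\int\chi_r\nabla f=-\int f\nabla\chi_r=O(r).
\]
Thus $F$ and $F'$ are orthogonal in $L^2(M,E)$, and only countably many frequencies occur. A plane wave has eigenvalue $\xi\cdot e_\theta$ in direction $\theta$. It remains to discard the countably many directions orthogonal to a nonzero frequency.
\end{proof}

We also need a form of an argument of Veech \cite{Ve84}. In it the exceptional directions do not depend on the bundle.

\begin{Lemma}\label{hol}
Almost every $\theta$ has the following property. If a flat unitary line bundle over $M^*$ has a section with $|F|=1$ and $X_\theta F=0$, then its holonomy around each point of $\Sigma$ is trivial.
\end{Lemma}

\begin{proof}
By Lemma \ref{good}, the directions which are $(\epsilon,1/m)$-good for infinitely many $m$ have measure at least $1-C\epsilon$. So almost every $\theta$ is $(\epsilon,r)$-good for some $\epsilon>0$ and a sequence of radii $r\to0$. Fix such a direction and a section $F$ as in the statement.

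Put $f_r=\sigma_r+1-|F^r|$. Lemmas \ref{tube} and \ref{smooth} give $r^{-2}\int_{A_r}f_r\to0$ along the sequence. Around a given point of $\Sigma$ we can therefore choose circles $c_r\subset A_r$ with $r^{-1}\int_{c_r}f_r\to0$. Then $\int_{c_r}|\nabla F^r|\to0$ and $\max_{c_r}|F^r|\to1$. The holonomy $\zeta$ around the point satisfies $|\zeta-1|\max_{c_r}|F^r|\le\int_{c_r}|\nabla F^r|$. Hence $\zeta=1$.
\end{proof}

\section{Weak mixing for a given cocycle over typical interval exchanges}

In proving Theorem \ref{C} we may assume that $|F|\le1$, because the map $v\mapsto v/(1+|v|)$ is injective and commutes with unitary operators.

\subsection{\textit{Suspensions}}

\begin{defn}
A \textbf{suspension} of $(\lambda,\pi)$ with heights $h_1,\dots,h_n$ is a pair of continuous piecewise linear functions $f^\pm$ on $[0,|\lambda|]$ which vanish at both endpoints, satisfy $f^-<f^+$ in between, and satisfy
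\[
f^-(x+\delta_k)=f^+(x)-h_k\quad\text{for }x\in\overline{I_k}.
\]
Its \textbf{increment vector} is given by $\tau_k=f^+(\beta_k)-f^+(\beta_{k-1})$.
\end{defn}

The \emph{standard suspension} \cite{Ma82} has $\tau_k=\pi(k)-k$, with $f^+$ linear on each $I_k$ and $f^-$ linear on each $TI_k$. Irreducibility gives $f^-<0<f^+$ on $(0,|\lambda|)$.

Given a suspension, let $\Pi$ be the polygon between the two graphs. Glue the upper arc over $\overline{I_k}$ to the lower arc over $\overline{TI_k}$ by the translation $(\delta_k,-h_k)$. This gives a translation surface $M$. Let $\Sigma$ be the image of the corners
\[
p_i^+=(\beta_i,f^+(\beta_i)),\qquad p_i^-=(\beta_i',f^-(\beta_i')),\qquad0\le i\le n .
\]
Any other corner of $\Pi$ becomes a regular point. The operators $U_k$ define a flat unitary bundle over $M^*$: in $\Pi\times H$ we identify $(p,v)$ with $(p+(\delta_k,-h_k),U_kv)$ for $p$ on the $k$-th open upper arc.

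\begin{Lemma}\label{lift}
Let $|s|$ be small enough, depending only on the suspension, and let $T_s=(\lambda-s\tau,\pi)$. Let $\omega\in\mathbb R$, and let $F$ be a bounded measurable function with $F(T_sx)=e^{i\omega h_k}U_kF(x)$ on the $k$-th interval of $T_s$, for each $k$. Then
\[
\widetilde F(x,y)=e^{i\omega y}F(x-sy),\qquad(x,y)\in\Pi,
\]
satisfies $(s\partial_x+\partial_y)\widetilde F=i\omega\widetilde F$ on $M^*$. In particular it is an eigensection in the direction of $(s,1)$.
\end{Lemma}

\begin{proof}
For small $|s|$, the map $(x,y)\mapsto x-sy$ sends each of the two graphs monotonically onto $[0,|\lambda|]$. The two arcs with label $k$ go to intervals of length $\lambda_k-s\tau_k$, and the gluing becomes $T_s$.

The differential equation is clear inside $\Pi$. In a chart across the $k$-th upper arc, the section is given above the arc by
\[
U_k^{-1}\widetilde F(x+\delta_k,y-h_k)=e^{i\omega(y-h_k)}U_k^{-1}F(T_s(x-sy))=e^{i\omega y}F(x-sy).
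\]
So the same formula holds on both sides of the arc, and the equation holds across it.
\end{proof}

\subsection{\textit{The equation with $\alpha=1$}}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Fix $\lambda$ and take the standard suspension. Apply Lemma \ref{lift} with $\omega=0$, and then Theorem \ref{wave}. For almost every small $s$, each bounded solution $F$ over $T_s$ gives a parallel section $\widetilde F$. Such a section is constant in the interior of $\Pi$, so $F$ is constant. The vector $\tau$ does not depend on $\lambda$. By Fubini's theorem, in the form of Lemma \ref{fubini}, the conclusion holds for almost every length vector.
\end{proof}

\subsection{\textit{The equation with arbitrary $\alpha$}}

\begin{Lemma}\label{dich}
Every irreducible $\pi$ has one of the following two properties.

$a)$ There is a monomial $\zeta(z)$ in $z_1^{\pm1},\dots,z_n^{\pm1}$ such that, on the standard suspension, the line bundle defined by $U_k=\alpha z_k$ has holonomy $\alpha\zeta(z)$ around the image of $p_0^+$, for one orientation of the loop.

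$b)$ Almost every $\lambda$ has a suspension with $h_1=\dots=h_n=1$ and with an increment vector independent of $\lambda$.
\end{Lemma}

\begin{proof}
Form a graph on the $2n+2$ symbols $p_i^\pm$. For each $k$, join $p^+_{k-1}$ to $p^-_{\pi(k)-1}$ by a \emph{left edge}, and join $p^+_k$ to $p^-_{\pi(k)}$ by a \emph{right edge}. Each vertex lies on one edge of each kind, except that $p_0^\pm$ lie on no right edge and $p_n^\pm$ lie on no left edge.

The component of $p_0^+$ is therefore a path $\mathcal P$ starting at $p_0^+$. It passes from upper to lower vertices along left edges, and from lower to upper vertices along right edges. So it ends either at $p_0^-$ or at $p_n^+$.

Suppose that it ends at $p_0^-$. In $\Pi$ the corners $p_0^+$ and $p_0^-$ coincide. Hence $\mathcal P$ lists, in cyclic order, the corners glued together at this point of $\Sigma$. A small loop around the point makes one passage from an upper arc to a lower arc for each left edge of $\mathcal P$, and one opposite passage for each right edge. These contribute factors $\alpha z_k$ and $(\alpha z_k)^{-1}$ respectively. There is one more left edge than right edge, which gives $a)$.

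Suppose that it ends at $p_n^+$. Put $f^+(\beta_i)=0$ if $p_i^+\in\mathcal P$, and $f^+(\beta_i)=1$ otherwise. Put $f^+=\frac12$ at the midpoint of each $I_k$, and interpolate linearly. Define $f^-(x+\delta_k)=f^+(x)-1$ for $x\in\overline{I_k}$. Since $\mathcal P$ is a component, these definitions agree at the cut points: $f^-(\beta'_j)$ is $-1$ if $p_j^-\in\mathcal P$, and $0$ otherwise.

The path contains $p_0^+$ and $p_n^+$, and neither of the other two vertices $p_0^-,p_n^-$ of degree one. So $f^\pm$ vanish at both endpoints. We have $f^-\le0\le f^+$, and $f^-=f^+$ at an interior point would force $\beta_i=\beta'_j$ for some $0<i,j<n$. By irreducibility these are distinct linear forms in $\lambda$. This gives $b)$.
\end{proof}

\begin{Lemma}\label{rank}
If the irreducible permutation $\pi$ is not a rotation, then the linear map $\lambda\mapsto(\delta_{k+1}-\delta_k)_{1\le k<n}$ has rank at least $2$.
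\end{Lemma}

\begin{proof}
We have $\delta_{k+1}-\delta_k=\beta'_{\pi(k+1)-1}-\beta'_{\pi(k)}$. Call $k$ a \emph{jump} if this form is nonzero, that is, if $\pi(k+1)\neq\pi(k)+1$. Two nonzero forms of the type $\beta'_i-\beta'_j$ are proportional only if they have the same unordered pair of indices.

Suppose that the rank is at most $1$. Since $\pi$ is injective, distinct jumps then have opposite forms, so there are at most two jumps. If there are none or two, summing over $k$ gives $\delta_n=\delta_1$, which contradicts irreducibility. So there is exactly one jump, and $\pi$ is a rotation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
If $F$ solves \eqref{coh}, then $F\otimes\overline F$ solves the equation with $\alpha=1$ for the operators $U_k\otimes\overline{U_k}$. By part (1), for almost every $\lambda$ every such function is constant. Each nonzero solution then has the form $F(x)=f(x)v$, with $|f|=1$ and $v\in H\setminus\{0\}$. Equation \eqref{coh} shows that $U_kv=z_kv$ for some $z\in U(1)^n$, and that
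\begin{equation}\label{scalar}
f(Tx)=\alpha z_kf(x)\quad\text{on }I_k .
\end{equation}
Common eigenvectors with different tuples $z$ are orthogonal, so only countably many $z$ occur. It is therefore enough to fix $z$, and to prove that for almost every $\lambda$ all solutions of \eqref{scalar} with $|f|=1$ are constant, whatever $\alpha$ is. We use Lemma \ref{dich}.

In case $a)$, apply Lemma \ref{lift} with $\omega=0$ and $U_k=\alpha z_k$. By Lemma \ref{hol}, for almost every small $s$ a solution over $T_s$ can exist only if $\alpha=\zeta(z)^{-1}$. By Lemma \ref{fubini}, the same holds for almost every length vector. Now apply part (1) to the scalars $\zeta(z)^{-1}z_k$.

In case $b)$, take the suspension with unit heights and the line bundle defined by $U_k=z_k$. Write $\alpha=e^{i\omega}$. By Lemma \ref{lift} and Theorem \ref{wave}, for almost every small $s$ each solution over $T_s$ lifts to a plane wave, and so has the form $f(x)=ce^{i\xi x}$ with $\xi\in\mathbb R$. By Lemma \ref{fubini}, the same holds for almost every length vector.

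For such an $f$, equation \eqref{scalar} reads $e^{i\xi\delta_k}=\alpha z_k$. Hence
\[
\xi(\delta_{k+1}-\delta_k)\in\arg(z_{k+1}/z_k)+2\pi\mathbb Z,\qquad1\le k<n .
\]
If $\xi\ne0$, the vector $(\delta_{k+1}-\delta_k)_k$ lies in a countable union of lines through the origin which depends only on $z$. By Lemma \ref{rank} this happens for a null set of $\lambda$. Outside that set $\xi=0$, and $f$ is constant.
\end{proof}

\subsection{\textit{Skew products and $G$-extensions}}

\begin{proof}[Proof of Theorem \ref{D}]
Take $H=L^2(Y)$ and $U_kv=v\circ S_k^{-1}$. A function $f\in L^2(I\times Y)$ satisfies $f\circ\widehat T=\alpha f$ exactly when $F(x)=f(x,\cdot)$ solves \eqref{coh}. The constant solutions are the $v\in L^2(Y)$ with $v\circ S_k=\alpha v$ for all $k$. Apply Theorem \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{D} with $Y=G$ and $S_ky=g_ky$. Let $G_0$ be the closed subgroup generated by the $g_k$. If $G_0\neq G$, a nonconstant continuous function on $G_0\backslash G$ is invariant.

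Suppose that $G_0=G$, and let a nonzero $v\in L^2(G)$ satisfy $v(g_ky)=\alpha v(y)$ for all $k$. Then the line $\mathbb Cv$ is invariant under all left translations. So $v$ is a multiple of a continuous homomorphism $\gamma:G\to U(1)$, and $\gamma(g_k)=\alpha$ for all $k$. Conversely, every such $\gamma$ is an eigenfunction. By density, $\alpha=1$ forces $\gamma=1$. Both statements follow.
\end{proof}

\subsection{\textit{Convergence to Haar measure}}

\begin{proof}[Proof of Theorem \ref{E}(1)]
Normalize $|\lambda|=1$. For almost every $\lambda$, the extension $T_\phi$ is ergodic by Theorem \ref{A}, and every orbit of $T$ equidistributes to Lebesgue measure \cite{Ma82,Ve82}. We now follow Furstenberg \cite{Fu}.

Let $\mu$ be a weak limit, on $\overline I\times G$, of the empirical measures of the orbit of $(x,1)$. It projects to Lebesgue measure. So it gives no mass to the discontinuities of $T_\phi$, and is invariant. Right translations of $G$ commute with $T_\phi$. Averaging the right translates of $\mu$ against a continuous probability density on $G$ gives an invariant probability measure bounded by a multiple of $\mathrm{Leb}\times\nu$. By ergodicity it equals $\mathrm{Leb}\times\nu$. Letting the density concentrate at the identity, we get $\mu=\mathrm{Leb}\times\nu$. Now project to $G$.
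\end{proof}

\section{Weak mixing for typical cocycles over a given interval exchange}

In this section $T$ is an ergodic IET and $G$ is a compact connected Lie group. We do not assume the Keane condition.

\subsection{\textit{Extended Rauzy--Veech induction directed at a point}}

Let $J\subset I$ be a half-open interval and let $T_J$ be the first return map to $J$. Suppose that $J$ is partitioned, from left to right, into half-open intervals $J_1,\dots,J_l$, on each of which the itinerary up to the first return is constant. The product of $\phi$ along the return of $J_i$ is then a word $w_i(g)$ in $g_1,\dots,g_n$.

\begin{defn}
The partitioned interval $J$ is \textbf{free} if $l\le n$ and the map $g\mapsto(w_1(g),\dots,w_l(g))$ sends Haar measure on $G^n$ to Haar measure on $G^l$.
\end{defn}

The interval $I$ with its given partition is free. Let $J$ be free. Since $T_J$ is ergodic, it translates each $J_i$ by a nonzero amount. So the interval $J_k$ whose image is rightmost differs from $J_l$.

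The \emph{right step} removes from $J$ its rightmost subinterval $R$ of length $\min(|J_k|,|J_l|)\le|J|/2$. The new partition consists of the $J_i$ with $i\ne k,l$, together with the nonempty intervals among
\[
T_J^{-1}R,\qquad J_k\setminus T_J^{-1}R,\qquad J_l\setminus R .
\]
Their words are $w_lw_k$, $w_k$ and $w_l$ respectively. Exactly one of the last two intervals is empty, unless $|J_k|=|J_l|$, when both are. So the step replaces one of $w_k,w_l$ by $w_lw_k$, and in case of a tie it also discards the other. These operations send Haar measure to Haar measure, so the new interval is free. The \emph{left step} is the mirror image of the right step.

Fix $x\in I$ and put $J^0=I$. Obtain $J^{m+1}$ from $J^m$ by a right step if $x$ lies in the half-open left half of $J^m$, and by a left step otherwise. All the $J^m$ are free and contain $x$.

\begin{Lemma}\label{balance}
For every $x$ we have $|J^m|\to0$. For infinitely many $m$, two intervals of the partition of $J^m$ have length at least $|J^m|/(10n)$.
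\end{Lemma}

\begin{proof}
Suppose that all the $J^m$ contain a fixed interval $K$. The first return time of an IET to a subinterval takes finitely many values, and by ergodicity the towers over $K$ cover almost all of $I$. So almost every point enters $K$ within a bounded positive time. Hence all words of all the $J^m$ have bounded length. But there are fewer than $n$ ties, and every other step increases the total length of the words. This contradiction shows that $|J^m|\to0$.

For the second assertion, it is enough to show that infinitely often the longest interval has length at most $\frac9{10}|J^m|$. Suppose instead that it is longer than this for all large $m$. Each step then removes less than $\frac1{10}|J^m|$. The longest interval loses at most this much, and what remains of it keeps its word and its translation. This remainder is again the longest interval. So for all large $m$ the longest interval is translated by one and the same $\delta\neq0$. Then $|J^m|\geq|\delta|$, a contradiction.
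\end{proof}

\subsection{\textit{Irreducible representations}}

\begin{Theorem}\label{irr}
Let $\Theta:G\to U(d)$ be a nontrivial irreducible representation, $d\geq1$. For almost every $g$, the equation $F(Tx)=\Theta(\phi(x))F(x)$ has no nonzero measurable solution.
\end{Theorem}

\begin{proof}
Define a continuous function on $G^2$ by
\[
\kappa(a,b)=\min_{|v|=1}\big(|\Theta(a)v-v|^2+|\Theta(b)v-v|^2\big).
\]
It vanishes exactly where the determinant of this Hermitian form in $v$ vanishes. The determinant is real-analytic on the connected manifold $G^2$. It is nonzero at any pair generating a dense subgroup, and such pairs exist \cite{Au}. So $\kappa>0$ almost everywhere.

For $x\in I$, consider the $j$-th of the times given by Lemma \ref{balance}. Let $a^j(x,g)$ and $b^j(x,g)$ be the values of the words of the two leftmost intervals satisfying the length bound. These are Borel functions of $(x,g)$. For fixed $x$ and $j$, the pair $(a^j,b^j)$ is Haar distributed. Fatou's lemma gives, for every $\epsilon>0$,
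\[
\nu\{g:\kappa(a^j,b^j)\to0\}\le\nu\{(a,b):\kappa(a,b)<\epsilon\}.
\]
So the left side is zero. By Fubini's theorem, for almost every $g$ the set of $x$ with $\kappa(a^j,b^j)\to0$ is null.

Suppose that such a $g$ has a nonzero solution. By ergodicity we may assume that $|F|=1$. Let $x$ be a Lebesgue point of $F$, let $v=F(x)$, and let $J_i$ be one of the two chosen intervals of $J=J^m$. For a.e. $y\in J_i$ we have $F(T_Jy)=\Theta(w_i(g))F(y)$. Therefore
\[
|J_i|\,|\Theta(w_i(g))v-v|\le\int_{J_i}\big(|F(y)-v|+|F(T_Jy)-v|\big)dy\le2\int_J|F-v|=o(|J|).
\]
Since $|J_i|\geq|J|/(10n)$, we get $\kappa(a^j,b^j)\to0$ for almost every $x$. This is a contradiction.
\end{proof}

\subsection{\textit{Representations of dimension one}}

The next lemma starts from the subgroup argument of \cite[Theorem 4.10]{Sch}.

\begin{Lemma}\label{one}
Let $T$ be weakly mixing. For almost every $z\in U(1)^n$, equation \eqref{scalar} has no nonzero solution for any $\alpha$.
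\end{Lemma}

\begin{proof}
Let $\phi_z$ be the simple function with values $z_k$. Let $V_zf=\overline{\phi_z}\cdot f\circ T$, and let $P_z$ be the orthogonal projection of $L^2(I)$ onto the fixed vectors of $V_z$. The mean ergodic theorem gives
\begin{equation}\label{mean}
\|P_zf\|^2=\lim_{N\to\infty}\frac1N\sum_{j<N}(V_z^jf,f).
\end{equation}
Hence $K=\{z:P_z\neq0\}$ is Borel. It is a group, because fixed vectors have constant modulus and can be multiplied and conjugated. Let $\Delta$ be the diagonal circle in $U(1)^n$. Weak mixing gives $K\cap\Delta=\{1\}$, so $K\Delta$ is Borel too. We must show that $K\Delta$ is null.

Otherwise $K\Delta$ is an open subgroup by Steinhaus' theorem, and so equals $U(1)^n$. The projection onto $\Delta$ along $K$ is then a homomorphism with Borel graph. It is therefore continuous, and is given by $z\mapsto\prod z_k^{m_k}$ with integers $m_k$ whose sum is $1$. Its kernel $K$ contains the points
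\[
z(t)=e^{-im_1t}(e^{it},1,\dots,1),\qquad t\in\mathbb R .
\]
We have $\phi_{z(t)}=e^{itc}$, where $c=1_{I_1}-m_1$. This function is integer-valued and has nonzero mean, so its Birkhoff sums $c^{(j)}$ tend to $\pm\infty$ almost everywhere. Consequently, for every $f\in L^2(I)$,
\[
\frac1{2\pi}\int_0^{2\pi}(V_{z(t)}^jf,f)\,dt=\int_{\{c^{(j)}=0\}}(f\circ T^j)\overline f\longrightarrow0 .
\]
By \eqref{mean}, $P_{z(t)}f=0$ for almost every $t$. Letting $f$ run over a countable dense set, we get $P_{z(t)}=0$ for almost every $t$. This contradicts $z(t)\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We use the reduction of Keynes and Newton \cite{KN}. Let $f\in L^2(I\times G)$ satisfy $f\circ T_\phi=\alpha f$, and let $\Theta$ be an irreducible representation. Each column $F$ of the matrix $\int f(x,y)\Theta(y)\,d\nu(y)$ solves
\begin{equation}\label{kn}
F(Tx)=\alpha\Theta(\phi(x))F(x).
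\end{equation}
If these columns vanish for all nontrivial $\Theta$, then $f$ depends only on $x$, by the Peter--Weyl theorem. There are countably many irreducible representations up to equivalence, so almost every $g$ satisfies Theorem \ref{irr} for all of them. Taking $\alpha=1$ proves ergodicity.

Now let $T$ be weakly mixing, and let $F$ solve \eqref{kn} with any $\alpha$. If $d=\dim\Theta\geq2$, then $FF^*-d^{-1}|F|^2\mathrm{Id}$ solves the equation with $\alpha=1$ for the conjugation action on traceless matrices. By Schur's lemma this representation has no trivial summand. So this function vanishes, and comparing ranks gives $F=0$.

If $d=1$ and $\Theta$ is nontrivial, then $\Theta$ maps the connected group $G$ onto $U(1)$. So $(\Theta(g_k))_k$ is Haar distributed, and Lemma \ref{one} gives $F=0$ for almost every $g$. Thus for almost every $g$ all eigenfunctions of $T_\phi$ come from $T$, and are constant.
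\end{proof}

\section{Cohomology of simple $G$-extensions}

\subsection{\textit{Rigidity over interval exchanges}}

\begin{proof}[Proof of Theorem \ref{E}(2)]
Conjugate tuples give cohomologous extensions, with a constant function $f$. For the converse, list the irreducible representations $\Theta_j:G\to U(d_j)$. Let $H$ be the Hilbert sum of the spaces of $d_j\times d_j$ matrices with their Hilbert--Schmidt norms. The map $\iota(a)=(2^{-j}d_j^{-1/2}\Theta_j(a))_j$ is a continuous injection of $G$ into $H$. Define unitary operators by
\[
U_k\big((v_j)_j\big)=\big(\Theta_j(g_k')\,v_j\,\Theta_j(g_k)^{-1}\big)_j .
\]
If $f(Tx)\phi(x)=\psi(x)f(x)$, then $\iota\circ f$ solves \eqref{coh} with $\alpha=1$. By Theorem \ref{C}, for almost every $\lambda$ this forces $f$ to be a constant $a$. Then $g'_k=ag_ka^{-1}$ for all $k$.
\end{proof}

\subsection{\textit{A counterexample over a substitution}}

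Rauzy moves preserve Haar measure, but a general substitution can have an attractor in $G^2$. We construct one. The idea of cancelling first-order errors near a finite group by positive words is borrowed from inverse-free quantum gate compilation \cite{BG}.

Give $G=SO(3)$ a bi-invariant Riemannian metric. Let $\Lambda\subset G$ be the icosahedral group, and let $c=(c_1,c_2)$ generate it. Let $\mathcal C\subset G^2$ be the orbit of $c$ under simultaneous conjugation.

\begin{Lemma}\label{attr}
There are positive words $\Phi_1,\Phi_2$ in two letters, each containing both letters, such that the map $\Phi=(\Phi_1,\Phi_2):G^2\to G^2$ has the following properties. It fixes $\mathcal C$ pointwise, and for every $g$ in a neighbourhood $O$ of $\mathcal C$ the iterates $\Phi^m(g)$ converge exponentially to a point of $\mathcal C$.
\end{Lemma}

\begin{proof}
Identify the adjoint representation $\mathfrak g$ with $\mathbb R^3$. The group $\Lambda$ acts absolutely irreducibly on it. So its real span is the algebra $M_3(\mathbb R)$, and $\sum_{a\in\Lambda}a=0$. The twelve rotations by $2\pi/5$ form a conjugacy class, and taking traces shows that their sum is the irrational scalar $2+2\sqrt5$. The integer span of $\Lambda$ is thus a ring containing a dense set of scalars. Hence it is dense in $M_3(\mathbb R)$.

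For a word $w$ in the free group on two letters, define a linear map $L_w:\mathfrak g^2\to\mathfrak g$ by
\[
w(e^{V_1}c_1,e^{V_2}c_2)=\exp\big(L_wV+O(|V|^2)\big)\,w(c).
\]
Then $L_{vw}=L_v+v(c)L_w$. It follows that
\[
L_wV=\sum_{a\in\Lambda}\sum_{i=1,2}n_w(a,i)\,aV_i ,
\]
where $n_w(a,i)$ is the signed number of times that the path of $w$, starting at $1$ in the Cayley graph of $\Lambda$, crosses the edge from $a$ to $ac_i$.

Adding one large integer to all the $n_w(a,i)$ does not change this sum. By Euler's theorem, the resulting positive multiplicities are those of a directed path from $1$ to $w(c)$. So every word can be replaced by a positive word, containing both letters, with the same value and the same differential at $c$.

The maps $L_w$ with $w(c)=1$ form an additive group. It is invariant under left multiplication by $\Lambda$, since $L_{vwv^{-1}}=v(c)L_w$ for such $w$. Its closure is therefore a left $M_3(\mathbb R)$-module. Such a module consists of all linear maps $\mathfrak g^2\to\mathfrak g$ which vanish on its common kernel $W$.

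If $V\in W$, then $w\mapsto L_wV$ descends to a $1$-cocycle of the finite group $\Lambda$. It is a coboundary, so $V_i=Y-c_iY$ for some $Y\in\mathfrak g$. Conversely, every $V$ of this form lies in $W$. Thus $W$ is the tangent space to $\mathcal C$ at $c$. Let $P$ be the orthogonal projection of $\mathfrak g^2$ onto $W$.

The map $V\mapsto(PV)_i-V_i$ vanishes on $W$. So it is approximated arbitrarily well by maps $L_w$ with $w(c)=1$. Multiply such a word $w$ on the right by the $i$-th letter, and replace the result by a positive word $\Phi_i$ as above. In this way we obtain $\Phi(c)=c$ and $\|d_c\Phi-P\|\le\frac14$.

The map $\Phi$ commutes with conjugation. So it fixes $\mathcal C$ pointwise, and its differential has norm at most $\frac14$ on every normal space of $\mathcal C$. Let $O$ be a small tubular neighbourhood of $\mathcal C$. If $g\in O$ has nearest point $c'\in\mathcal C$, then $d(\Phi g,c')\le\frac12d(g,c')$. Therefore
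\[
d(\Phi g,\mathcal C)\le\tfrac12d(g,\mathcal C),\qquad d(\Phi g,g)\le\tfrac32d(g,\mathcal C).
\]
The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
Let $(X,T)$ be the stationary adic transformation defined by the words $\Phi_1,\Phi_2$, read from right to left. Thus for each $m\geq0$ the space $X$ is partitioned into two Rokhlin towers. The towers of level $0$ have height one and are the sets $X_1,X_2$. Tower $i$ of level $m+1$ is a stack of slices of the towers of level $m$, in the order given by $\Phi_i$. The incidence matrix is positive. So the Perron--Frobenius measure is nonatomic and ergodic, and the tops of the towers decrease to a null set.

Let $\phi_g$ be the simple function defined by $g\in G^2$. By induction, its product along tower $i$ of level $m$ is the $i$-th coordinate of $\Phi^m(g)$. If $x$ lies at height $j\geq0$ in its tower of level $m$, put
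\[
q^m_g(x)=\phi_g(T^{-1}x)\cdots\phi_g(T^{-j}x).
\]
Then $q_g^m(Tx)=\phi_g(x)q_g^m(x)$ off the tops of the towers. Also
\[
q_g^{m+1}(x)=q_g^m(x)\,v(\Phi^mg),
\]
where $v$ is a suffix of $\Phi_1$ or $\Phi_2$ which depends only on $m$ and $x$.

Let $g\in O$, let $c'=\lim\Phi^m(g)$, and put $f^m=q^m_{c'}(q^m_g)^{-1}$. Since $\Phi(c')=c'$ and the metric is bi-invariant, $d(f^{m+1}(x),f^m(x))$ is bounded by a constant multiple of $d(\Phi^mg,c')$. By Lemma \ref{attr}, the functions $f^m$ converge uniformly to a measurable function $f$. Off the tops of level $m$ we have $f^m(Tx)\phi_g(x)=\phi_{c'}(x)f^m(x)$. So $f$ satisfies this equation almost everywhere.

Since $c'$ is conjugate to $c$, every $\phi_g$ with $g\in O$ is cohomologous to $\phi_c$. The extension by $\phi_c$ is not ergodic, because $\phi_c$ takes values in the finite group $\Lambda$.
\end{proof}

\subsection{\textit{Open problems}}

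\textbf{Problem 1.} Our proofs show only that the exceptional sets are null. For a typical IET and nonabelian $G$, what is the Hausdorff dimension of the set of $g$ for which $T_\phi$ is not ergodic?

\textbf{Problem 2.} Does a spectral gap for $g_1,\dots,g_n$ give a polynomial rate in Theorem \ref{E}(1)?

\textbf{Problem 3.} Are typical simple extensions by a noncompact Lie group non-cohomologous over a typical IET? This is Problem 4 of \cite{Sch}, which we leave open.

\section{Appendix}

We use two standard facts \cite[Theorems 18.1 and 21.10]{Ke}. If $\mathcal B$ is a Borel subset of $\mathbb R^d\times Z$ with $Z$ Polish, then its projection to $\mathbb R^d$ is Lebesgue measurable. Moreover, $\mathcal B$ has a Lebesgue measurable section over this projection.

\subsection{\textit{Measurable choice of eigensections}}

\begin{Lemma}\label{select}
Let $B$ be the set of directions having an eigensection which is not a plane wave. Then $B$ is measurable, and there is a measurable map $\theta\mapsto F_\theta\in L^2(M,E)$ on $B$ which selects such an eigensection with $|F_\theta|\le1$.
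\end{Lemma}

\begin{proof}
The triples $(\theta,\omega,F)$ with $|F|\le1$ and $X_\theta F=i\omega F$ form a closed subset of $[0,2\pi]\times\mathbb R\times L^2(M,E)$. For each $m$, the plane waves with $|\xi|\le m$ form a closed subset of $L^2(M,E)$. Removing all plane waves therefore leaves a Borel set. Its projection is $B$, and the two facts apply.
\end{proof}

For fixed $r$, the vector $F^r(p)$ and its derivatives depend continuously on $(F,p)\in L^2(M,E)\times M_r$. So the smoothed families in Theorem \ref{wave} are jointly measurable.

\subsection{\textit{From directions to length vectors}}

\begin{Lemma}\label{fubini}
Fix $\pi$, the operators $U_k$ and a vector $\tau\in\mathbb R^n$. Fix also one of the following conditions:

$(i)$ $\alpha=1$ and $F$ is not constant;

$(ii)$ $|F|=1$ and $\alpha$ differs from a given number;

$(iii)$ $F$ is not of the form $e^{i\xi x}v$.

Let $\mathcal E$ be the set of $\lambda$ for which \eqref{coh} has a solution $(\alpha,F)$ with $|F|\le1$ satisfying this condition. Suppose that for almost every $\lambda$ we have $\lambda-s\tau\notin\mathcal E$ for almost every $s$ in some neighbourhood of $0$. Then $\mathcal E$ is null.
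\end{Lemma}

\begin{proof}
Rescale $I$ to $[0,1)$. Both sides of \eqref{coh} then depend continuously in $L^2$ on $(\lambda,\alpha,F)\in\mathbb R_+^n\times U(1)\times L^2([0,1),H)$. Each of the three conditions is Borel. So $\mathcal E$ is the projection of a Borel set, and is measurable.

We may assume that $\tau\neq0$. On almost every line $\ell$ parallel to $\tau$, the set $\mathcal E\cap\ell$ is measurable, and almost every point of $\ell\cap\mathbb R^n_+$ has a neighbourhood in $\ell$ in which $\mathcal E\cap\ell$ is null. Countably many of these neighbourhoods cover almost all of $\ell\cap\mathbb R_+^n$. So $\mathcal E\cap\ell$ is null, and Fubini's theorem completes the proof.
\end{proof}

\end{document}
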